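\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vr}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\sm}{\setminus}
\newcommand{\HZ}{\operatorname{HZ}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remarks}{Remarks}
\newtheorem*{question}{Question}
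\numberwithin{equation}{section}

\title[A sharp capacity bound for circle actions]{A sharp Hofer--Zehnder bound for\\ Hamiltonian circle actions on\\ geometrically bounded manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\om)$ be a geometrically bounded symplectic manifold with a Hamiltonian circle action without fixed points, generated by $H$. We prove that the Hofer--Zehnder capacity of every connected open set $U\subset M$ is at most the oscillation of $H$ on $U$. The bound is sharp. Nothing is assumed about the areas or Chern numbers of spheres, or about the homotopy class of the orbits, and the bounded geometry need not be invariant.

The same bound holds for an action defined only on an open subset of $M$, provided that no orbit through $U$ bounds a disc of zero area. This removes the rationality hypothesis from a theorem of Macarini, weakens its hypothesis on the order of the action and gives the optimal constant. We also treat actions with fixed points. For instance, on a closed manifold the bound holds whenever $H(U)$ contains at most one critical value, and it can fail when there are two.
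\end{abstract}

\maketitle

\section{Introduction}

The Hofer--Zehnder capacity measures how much an autonomous Hamiltonian can oscillate before its flow acquires a fast periodic orbit. Where it is finite, almost every compact regular energy level carries a periodic orbit \cite{HZ,MS}. It can be infinite, even for a torus \cite{Zeh}, so one looks for geometric structures that bound it. Macarini \cite{Mac1} proposed Hamiltonian circle actions as such a structure. The model is the annulus $S^1\times(a,b)$, whose capacity $b-a$ is the oscillation of the Hamiltonian that rotates it.

Throughout, $(M,\om)$ is a connected symplectic manifold without boundary, and $X_H$ is defined by $\om(\cdot,X_H)=dH$. We put $S^1=\R/\Z$, so that circle actions have period one. We write $\|H|_U\|=\sup_UH-\inf_UH$.

\begin{definition}
Let $U\subset M$ be open and connected. A smooth function $K\geq0$ on $U$ is {\it pre-admissible} if it vanishes on a non-empty open set and equals $\max K$ outside a compact subset of $U$. A {\it fast orbit} of $K$ is a non-constant solution $\R/\ell\Z\to U$ of $\dot\ga=X_K(\ga)$ with $0<\ell\leq1$. The {\it Hofer--Zehnder capacity} $c_{\HZ}(U)$ is the supremum of $\max K$ over the pre-admissible functions without fast orbits.
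\end{definition}

We will also control the homotopy classes of the orbits.

\begin{definition}
Let $\vr$ be a Hamiltonian circle action on an open set $N$ with $U\subset N\subset M$. A loop in $U$ based at $x$ is a {\it $\vr$-loop} if its class in $\pi_1(M,x)$ is trivial or is the class of $t\mapsto\vr_t(x)$. This property depends only on the free homotopy class of the loop in $U$. We denote by $c^\vr_{\HZ}(U)$ the supremum of $\max K$ over the pre-admissible functions none of whose fast orbits is a $\vr$-loop.
\end{definition}

Let $G\subset\pi_1(U)$ be the preimage of the subgroup of $\pi_1(M)$ generated by the orbits of $\vr$. Counting only the fast orbits with class in $G$ gives the semicapacity $c^G_{\HZ}$ of \cite{Mac1}, and
$$ c_{\HZ}(U)\leq c^G_{\HZ}(U)\leq c^\vr_{\HZ}(U). $$

\begin{definition}
The manifold $(M,\om)$ is {\it geometrically bounded} if it has an almost complex structure $J_0$ and a complete metric $g$ with the following properties. The sectional curvature of $g$ is bounded above, its injectivity radius is positive, and $\om(v,J_0v)\geq c|v|^2$ and $|\om(v,v')|\leq c'|v||v'|$ for some constants $c,c'>0$.
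\end{definition}

Closed manifolds and twisted cotangent bundles of closed manifolds are examples \cite{CGK}.

Suppose that $M$ is geometrically bounded and that $H$ generates a free circle action on $N$, whose orbits have order $n$ in $\pi_1(M)$. The main theorem of \cite{Mac1} bounds the semicapacity of a relatively compact $U\subset N$ by
$$ \Big(1+\frac{2}{n-2}\Big)\|H|_U\|. $$
It has two hypotheses. The first is $n>2$. The second is that the index of rationality of $M$, the infimum of the positive areas of spheres, is large compared with $\|H|_U\|$. The sequel \cite{Mac2} states a much larger bound with no condition on $n$. That bound concerns manifolds with positive index of rationality, and otherwise applies only to the modified capacity of McDuff and Slimowitz \cite{MSl}. Irie \cite{Irie} obtained the constant $1$ for actions with non-contractible orbits, when $M$ is closed or convex and $\om$ vanishes on $\pi_2(M)$. For actions with fixed points, Hwang and Suh \cite{HS} computed the capacity of closed Fano manifolds with a semifree action and isolated extrema. Each of the results on $c_{\HZ}$ restricts the spheres in $M$. We consider the following quantitative form of the question raised in \cite{Mac1}.

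\begin{question}
On an arbitrary geometrically bounded manifold, when does a Hamiltonian circle action give the bound $c^\vr_{\HZ}(U)\leq\|H|_U\|$?
\end{question}

Our first theorem concerns actions on open subsets.

\begin{theorem}\label{thmA}
Let $(M,\om)$ be geometrically bounded, let $H$ generate a circle action $\vr$ on an open set $N\subset M$, and let $U\subset N$ be open and connected. Suppose that no orbit through a point of $U$ bounds a disc of zero symplectic area in $M$. Then
$$ c^\vr_{\HZ}(U)\leq\|H|_U\|. $$
In particular, this holds whenever the orbits are not contractible in $M$.
\end{theorem}

Thus the rationality hypothesis of \cite{Mac1} can be dropped, $n>2$ can be replaced by $n\geq2$, the action need not be free, and the factor $1+2/(n-2)$ disappears. The theorem contains that of Irie. It also applies to some actions with contractible orbits, for instance when $\om$ is integral and the orbits bound discs with areas in $(0,1)$.

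If the action is defined on all of $M$, the hypothesis on discs is not needed. This is our main result.

\begin{theorem}\label{thmB}
Let $(M,\om)$ be geometrically bounded and let $H:M\to\R$ generate a circle action $\vr$ without fixed points. Then every connected open set $U\subset M$ satisfies
$$ c^\vr_{\HZ}(U)\leq\|H|_U\|. $$
\end{theorem}

Here $H$ need not be proper, and no relation is assumed between $\vr$ and $(J_0,g)$. When $J_0$ is invariant, as can always be arranged if $M$ is closed, we can allow fixed points.

\begin{theorem}\label{thmC}
Let $(M,\om)$ be geometrically bounded and let $H:M\to\R$ generate a non-trivial circle action $\vr$ that preserves $J_0$. Let $U\subset M$ be open and connected. Let $d$ be the diameter of the set of critical values of $H$ lying in $H(U)$, with $d=0$ if this set is empty. If no sphere in $U$ has symplectic area in $(0,d]$, then
$$ c^\vr_{\HZ}(U)\leq\|H|_U\|. $$
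In particular, this holds whenever $H(U)$ contains at most one critical value.
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item Two critical values cannot be allowed in general, and $(0,d]$ cannot be replaced by $(0,d)$. Take $U=M=S^2\times S^2$ with factors of areas $1$ and $l\in\{2,3,\dots\}$, and rotate the first factor. Then $\|H\|=d=1$, while functions of the height on the second factor give $c_{\HZ}(M)\geq l$.
\item We have not been able to decide whether the bound holds for every non-trivial action on a closed manifold and every $U$ that misses the maximum set of $H$. Nor do we know whether Theorem \ref{thmC} needs the invariance of $J_0$.
\item Like Irie, we take homotopy classes in $\pi_1(M)$. The statement in \cite{Mac1} refers to $\pi_1(N)$, but its proof obtains the orbit from a theorem about $M\times\R^2$, which controls the class in $M$. The two versions agree when $\pi_1(N)\to\pi_1(M)$ is injective. We make no claim about $\pi_1(N)$ otherwise.
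\end{itemize}
\end{remarks}

Theorem \ref{thmB} gives exact values in twisted cotangent bundles. Let $Q$ be a closed connected manifold with an effective circle action, generated by a nowhere vanishing vector field $V$. Let $\sigma$ be an invariant closed $2$-form on $Q$ with $\sigma(\cdot,V)=df$ for some function $f$. On $T^*Q$, with the form $dp\wedge dq+\pi^*\sigma$, the lifted action is generated by $H(q,p)=p(V)+f(q)$.

\begin{corollary}\label{cor}
In this situation, for all $a<b$,
$$ c_{\HZ}\big(H^{-1}(a,b)\big)=c^\vr_{\HZ}\big(H^{-1}(a,b)\big)=b-a. $$
\end{corollary}

Taking $Q=S^3/\Z_n$ or $Q=S^1$, we see that the constant $1$ is optimal for every order $n$, finite or infinite. For $\sigma$ not weakly exact, Groman and Merry \cite{GM} had proved that bounded subsets of $T^*Q$ have finite capacity. The sets in the corollary are unbounded if $\dim Q>1$.

Let us describe the proofs. In the method of Hofer and Viterbo \cite{HV}, the test function $K$ is inserted into the Cauchy--Riemann equation on a sphere with a long neck. We insert the moment map $H$ instead, and use $K$ only to choose the almost complex structure. If $K$ has no fast orbits, there is a structure $J$ for which holomorphic curves need area almost $\max K$ to cross the levels of $K$. This is a quantitative form of the adiabatic neck stretching of Fish and Hofer \cite{FH}, and we give a short direct proof. After the action is undone, the neck is a $J$-holomorphic cylinder of area at most $\|H|_U\|$. So if $\max K>\|H|_U\|$, it cannot leave $U$. This leads to Theorem \ref{thmA}.

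For the other two theorems we make the neck infinite. The curves break into a sphere in $U$ and two caps, and the circle acts on the broken curves by turning the caps. Since the count of curves is non-zero, one expects a fixed curve, and its caps would end at fixed points of $\vr$. The degeneration is the one that multiplies the Seidel elements of a loop and its inverse \cite{Sei,LMP}, and the circle action on caps was used on closed manifolds by McDuff and Tolman \cite{MT,McD}. In our setting Seidel elements are not defined, and the necessary compactness comes from $K$. To do without an invariant $J_0$ we use structures that are geometrically bounded only on shells, an idea of Groman \cite{Gr}. Because spheres are unrestricted, we rely on the genus zero virtual fundamental class, in the form stated in Theorem \ref{vfc}.

\section{Proof of Theorem \ref{thmA}}\label{secA}

All three theorems are proved by contradiction, from the following {\it standing assumption}: $K$ is a pre-admissible function on $U$, none of whose fast orbits is a $\vr$-loop, and
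$$ m:=\max K>\|H|_U\|. $$
Extend $K$ to $M$ by the constant $m$. The open set $W=\{K<m\}$ has compact closure in $U$. Fix a point $p$ with $K(p)=0$ and a compact neighborhood $L\subset U$ of $\overline W$, and put
$$ a=\min_LH,\qquad b=\max_LH,\qquad E=b-a,\qquad Z_0=\bigcup_{t\in S^1}\vr_t(L). $$
Then $[a,b]\subset H(U)$ and $E<m$. By Sard's theorem there is a compact set $I\subset(0,m)$ of regular values of $K$ whose measure satisfies $|I|>E$. Let $m_1=\max I$.

We begin with three auxiliary results. The first is the only place where the dynamics of $K$ is used.

\begin{proposition}\label{barrier}
There is an $\om$-compatible almost complex structure $J$ on $M$ with the following property. Let $\Sigma$ be a Riemann surface without boundary, not necessarily compact or connected, let $w:\Sigma\to W$ be $J$-holomorphic, and put $k=K\circ w$. Let $I'\subset I$ be a measurable set of regular values of $k$. Suppose that for each $c\in I'$ some component of $k^{-1}(c)$ is a circle which, oriented as the boundary of $\{k\leq c\}$, is mapped by $w$ to a $\vr$-loop. Then
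$$ \int_\Sigma w^*\om\geq|I'|. $$
\end{proposition}

\begin{proof}
Choose a compatible structure $J_1$, and use its metric for norms and gradients in $M$. Near $K^{-1}(I)$ define
$$ Y=\frac{\nabla K}{|\nabla K|^2},\qquad \alpha=\om(Y,\cdot),\qquad \xi=\ker dK\cap\ker\alpha. $$
Then $dK(Y)=\alpha(X_K)=1$. The bundle $\xi$ is the symplectic complement of the plane spanned by $Y$ and $X_K=J_1\nabla K$, so it is $J_1$-invariant. If $\pi_\xi$ is the projection onto $\xi$ along this plane, then
$$ \om=dK\wedge\alpha+\om(\pi_\xi\,\cdot,\pi_\xi\,\cdot). $$

\medskip\noindent{\bf Claim.} For some $\ep>0$ there is no $\vr$-loop $\ga:\R/\ell\Z\to K^{-1}(I)$ with $0<\ell\leq1$ and
\begin{equation}\label{almost}
\alpha(\dot\ga)=1,\qquad \Big(\int_0^\ell|\dot\ga-X_K(\ga)|\,dt\Big)^2\leq\ep\ell.
\end{equation}

Suppose that such loops $\ga_j$ exist for a sequence $\ep_j\to0$. We may assume that $\ell_j\to\ell$ and that $\ga_j(0)$ converges. If $\ell>0$, Gronwall's inequality shows that the loops converge uniformly to a closed orbit of $X_K$ of period $\ell$. It is non-constant because it lies on a regular level, and it is a $\vr$-loop. This contradicts the standing assumption. If $\ell=0$, the length of $\ga_j$ is at most $C\ell_j+\sqrt{\ep_j\ell_j}$, which tends to zero. Stokes' theorem in a chart then gives
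$$ \ell_j=\int_{\ga_j}\alpha\leq C'\operatorname{length}(\ga_j)^2\leq2C'(C^2\ell_j+\ep_j)\,\ell_j, $$
with $C,C'$ independent of $j$. This is impossible for large $j$, and the claim follows.

\medskip
Let $J$ be a compatible structure which near $K^{-1}(I)$ satisfies $JY=X_K/\ep$ and $J|_\xi=J_1|_\xi$. There we have $\alpha\circ J=dK/\ep$. Give $\Sigma$ a conformal metric. At a regular point of $k$ in $k^{-1}(I)$, put $e_1=\nabla k/|\nabla k|$, $e_2=ie_1$ and $v=dw(e_2)=J\,dw(e_1)$. Then $dK(v)=0$ and $\alpha(v)=|\nabla k|/\ep$, so
\begin{equation}\label{density}
w^*\om(e_1,e_2)=\frac{|\nabla k|^2}{\ep}+|\pi_\xi v|^2.
\end{equation}
For $c\in I'$ take a circle as in the statement. It is oriented by $e_2$. Consider the integrals over it, with respect to arc length,
$$ \ell=\int\frac{|\nabla k|}{\ep},\qquad e=\int\frac{|\pi_\xi v|^2}{|\nabla k|}. $$
Parametrize the image of the circle so that $\alpha(\dot\ga)=1$. Its period is then $\ell$, and $\dot\ga-X_K=\pi_\xi\dot\ga$. By the Cauchy--Schwarz inequality,
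$$ \Big(\int_0^\ell|\dot\ga-X_K(\ga)|\,dt\Big)^2=\Big(\int|\pi_\xi v|\Big)^2\leq\ep\ell e. $$
The claim therefore forces $\ell+e>1$. By \eqref{density}, $\ell+e$ is the integral of $w^*\om(e_1,e_2)/|\nabla k|$ over the circle. Since $w^*\om\geq0$ everywhere, the coarea formula finishes the proof.
\end{proof}

The second result keeps curves away from infinity. By a {\it nodal curve} we mean a map from a compact connected nodal Riemann surface, possibly with boundary, that is smooth on each component.

\begin{lemma}\label{mono}
There is $\Lambda>0$ with the following property. Let $Z\subset Z'$ be compact sets whose $g$-distance $\operatorname{dist}(Z,M\sm Z')$ is at least $\Lambda$. Suppose that a nodal curve meets $Z$, has its boundary in $Z$, and is $J_0$-holomorphic of area at most $E$ in $Z'\sm Z$. Then it lies in $Z'$.
\end{lemma}

\begin{proof}
The monotonicity lemma \cite[\S4.3]{Sik} gives $r_0,c_0>0$ such that a non-constant $J_0$-holomorphic curve through the center of a ball of radius $r_0$, proper in that ball, has area at least $c_0$ in it. If $\Lambda$ is large, a curve going from $Z$ to $M\sm Z'$ passes through the centers of more than $E/c_0$ disjoint such balls in $Z'\sm Z$.
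\end{proof}

Call an $\om$-tame structure $J_\infty$ {\it confining} if some compact set $Z_\infty$ contains every nodal curve that meets $Z_0$, has its boundary in $Z_0$, and is $J_\infty$-holomorphic of area at most $E$ outside $Z_0$. By the lemma, $J_0$ is confining.

The third result is quoted from Gromov--Witten theory. Let $(P,\bJ)$ be an almost complex manifold, tamed by a symplectic form on each relatively compact open set. Let $\bp\in P$, and let $D\subset P$ be a properly embedded almost complex submanifold of real codimension two. A {\it marked curve} is a genus zero stable map to $P$ with Chern number $2$ and two marked points, the first mapped to $\bp$ and the second into $D$. The space of marked curves, with the Gromov topology, has expected dimension zero.

\begin{theorem}\label{vfc}
Each compact open subset $\cM$ of the space of marked curves has a virtual count $\#\cM\in\Q$ with the following properties.
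\begin{enumerate}
\item[(V1)] It depends only on the data near the images of the curves in $\cM$. It is $0$ if $\cM$ is empty, and $\pm1$ if $\cM$ is a single embedded sphere that is cut out transversely.
\item[(V2)] Let $T$ be a compact interval or a closed connected oriented manifold. Let data $(P,\bJ,\bp,D)$ be given smoothly on the fibers of a bundle over $T$, and let $\cM$ be a compact open subset of the space of marked curves in the fibers. Then the count $\#\cM_y$ of the curves over $y\in T$ does not depend on $y$.
\item[(V3)] If $T$ is closed, the virtual fundamental class of $\cM$, which is a linear form on $\check H^{\dim T}(\cM;\Q)$, takes the value $\#\cM_y$ on the pullback of the orientation class of $T$.
\end{enumerate}
\end{theorem}

See \cite{FO,LT} and \cite[\S\S5, 9]{Par} for the virtual class, and \cite[\S4]{Ruan} and \cite{LO} for families. The targets in these references are closed. This serves to make the moduli space compact, which is a hypothesis here; the construction itself involves only maps close to those in $\cM$. It is carried out for non-compact targets in \cite{Lu}. We use no splitting formula and no equivariant virtual class.

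The proof of Theorem \ref{thmA} has three steps. The first two do not use the hypothesis on discs, and will serve for the other theorems as well.

\subsection{Spheres whose neck is twisted by the action}

Choose a $\vr$-invariant function $\chi$ with values in $[0,1]$, supported in the interior of $Z_0$ and equal to $1$ near $\bigcup_t\vr_t(\overline W)$. Then $F=a+\chi(H-a)$ is a smooth function on $M$ with
$$ a\leq F\leq b,\qquad F=H\ \text{ on }\ \textstyle\bigcup_t\vr_t(W). $$
Let $\beta:\R\to[0,1]$ be smooth and non-increasing, with $\beta(r)=1$ for $r\leq1$ and $\beta(r)=0$ for $r\geq1+\eta$. The value of $\eta>0$ will matter only in Section \ref{secC}. Let $J$ be given by Proposition \ref{barrier}, and let $J_\infty$ be any confining structure. Since the space of tame structures on a symplectic vector space is contractible, there is a smooth family of tame structures $J_{r,t}$ on $M$, for $(r,t)\in\R\times S^1$, such that
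\begin{enumerate}
\item[(J1)] for $r\leq0$, $J_{r,t}$ is independent of $r$ and equals $(\vr_t)_*J$ on $\vr_t(W)$;
\item[(J2)] $J_{r,t}=J_\infty$ outside $Z_0$, and on all of $M$ if $r\geq1$.
\end{enumerate}

Write $S^2=(\R\times S^1)\cup\{\pm\infty\}$, with coordinates $(s,t)$. Given $R>0$, put $r=|s|-R$ and consider the equation
\begin{equation}\label{floer}
\partial_su+J_{r,t}(u)\big(\partial_tu-\beta(r)X_F(u)\big)=0,\qquad u:S^2\to M.
\end{equation}
It says that the graph of $u$ is holomorphic for the structure $\bJ$ on $S^2\times M$ that equals $J_{r,t}$ on the fibers and sends $\partial_s$ to $\partial_t+\beta X_F$. Near the poles, $\bJ$ is a product. Consider the closed form
$$ \Om=\om-d(\beta F\,dt). $$
The vectors $\partial_s$ and $\partial_t+\beta X_F$ are $\Om$-orthogonal to the fibers. So on any compact set $\bJ$ is tamed by the sum of $\Om$ and a large area form of $S^2$.

Take $\bp=((0,0),p)$ and $D=\{+\infty\}\times M$. Let $\cM_R$ be the space of marked curves that have degree one over $S^2$ and on which $\Om$ has integral zero. Such a curve consists of the graph of a solution $u$ of \eqref{floer} and trees of spheres in the fibers. Its {\it energy} is the integral of $\om(\partial_su,J_{r,t}\partial_su)$ plus the areas of these spheres. On the graph,
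\begin{equation}\label{energydensity}
\om(\partial_su,J_{r,t}\partial_su)\,ds\wedge dt=\Om+(\partial_s\beta)F(u)\,ds\wedge dt.
\end{equation}
Hence the energy equals
\begin{equation}\label{energy}
F_--F_+\leq E,\qquad\text{where}\quad F_\pm=\int_{\pm s>0}|\beta'(r)|\,F(u)\,ds\,dt\in[a,b].
\end{equation}

In the next lemma we regard the curves as lying in $\{0\}\times S^2\times M\subset\C\times S^2\times M$, with constraints $(0,\bp)$ and $\C\times D$. This does not change $\cM_R$, and will be convenient in Section \ref{secB}.

\begin{lemma}\label{count}
The space $\cM_R$ is compact and $\#\cM_R=\pm1$. In particular, it is not empty.
\end{lemma}

\begin{proof}
Replace $F$ by $\lambda F$, for $\lambda\in[0,1]$. At the same time deform $J_{r,t}$ to $J_\infty$, keeping (J2) and the independence of $r$ for $r\leq0$. The energy remains at most $E$. The projection of each curve to $M$ contains $p$ and is $J_\infty$-holomorphic outside $Z_0$, so it lies in $Z_\infty$. By Gromov compactness, the union of the moduli spaces is compact. For $\lambda=0$ the energy is zero, and the only curve is $S^2\times\{p\}$. Its normal bundle is trivial, so it is cut out transversely. Now apply (V1) and (V2).
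\end{proof}

\subsection{Confinement of the neck}

Consider a curve in $\cM_R$. Over the neck $\{r\leq0\}$, define $w$ by sending a point $((s,t),x)$ of the curve to $\vr_{-t}(x)$, whenever $x\in N$. Put $k=K\circ w$, and $k=m$ where $w$ is undefined. The function $k$ is continuous, is smooth on each component, and vanishes at the first marked point. By (J1), and because $F=H$ on $\vr_t(W)$, the map $w$ is $J$-holomorphic on $\{k<m\}$. Its area there is part of the energy, so it is at most $E$.

Norms are now taken in the metric of $J$. Let $\rho$ be so large that $\delta=\max|dK|\sqrt{E/\rho}$ satisfies
$$ E+2\delta<|I|,\qquad m_1+\delta<m, $$
and let $R>\rho$. By the area bound and the Cauchy--Schwarz inequality, there are $s_\pm$ with $\pm s_\pm\in[R-\rho,R]$ such that
\begin{equation}\label{slice}
\int_{\{t\,:\,k(s_\pm,t)<m\}}|\partial_tw(s_\pm,t)|\,dt\leq\sqrt{E/\rho}.
\end{equation}
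Thus $k$ oscillates by at most $\delta$ on each of the circles $\{s=s_\pm\}$ of the graph. Let $\Sigma$ be the part of the curve over $[s_-,s_+]\times S^1$, including the spheres. It is connected, and these two circles form its boundary.

To apply Proposition \ref{barrier} we need the homotopy classes of embedded circles $\ga$ in $\{k<m\}$. If $\ga$ lies on a sphere in a fiber, then $w\circ\ga$ is homotopic to the image of $\ga$ in $M$, which is contractible. If $\ga$ lies on the graph, then $t\circ\ga$ has a degree $j\in\{0,\pm1\}$. The loop $u\circ\ga$ is homotopic in $N$ to the product of $w\circ\ga$ and the $j$-th power of an orbit of $\vr$. It is contractible in $M$, since $u$ is defined on a sphere. Therefore
\begin{equation}\label{class}
[w\circ\ga]=[\text{orbit}]^{-j}\quad\text{in }\pi_1(M).
\end{equation}

\begin{lemma}\label{confine}
The orbits through $U$ are contractible in $M$. Moreover, for $R>\rho$, every curve in $\cM_R$ satisfies $k<m_1$ on $\Sigma$, and in particular over $\{r\leq-\rho\}$.
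\end{lemma}

\begin{proof}
Suppose that the orbits are not contractible, and take a curve in $\cM_R$, which exists by Lemma \ref{count}. If $k\leq m_1$ at some point of a boundary circle of $\Sigma$, then $k<m$ on that whole circle. By \eqref{slice}, its image under $w$ is a loop in $W$ of length at most $\sqrt{E/\rho}$. For $\rho$ large this loop is contractible, contrary to \eqref{class}. So $k>m_1$ on $\partial\Sigma$.

Almost every $c\in I$ is a regular value of $k$ and is not its value at a node. For such $c$, the level $k^{-1}(c)$ is a non-empty union of circles in the interior of $\Sigma$. The circles on the graph bound the compact region $\{k\leq c\}$ of the cylinder, so their degrees add up to zero. Hence the level contains a circle on a sphere, or a circle of degree $0$ or $-1$ on the graph. In each case its image is a $\vr$-loop. Proposition \ref{barrier}, applied to the smooth interior part of $\Sigma\cap\{k<m\}$, gives $E\geq|I|$. This contradiction proves the first assertion.

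It follows that all the circles considered in \eqref{class} are mapped to $\vr$-loops. Suppose that $k\geq m_1$ somewhere on $\Sigma$. Then $k$ takes every value in $I$ on $\Sigma$, while its values on $\partial\Sigma$ form a set of measure at most $2\delta$. For almost every other $c\in I$, the level is a non-empty union of circles. Proposition \ref{barrier} gives $E\geq|I|-2\delta$, which is again a contradiction.
\end{proof}

\subsection{An orbit bounding a disc of zero area}

Take a curve in $\cM_R$ with $R=\rho+1$. Let $A$ be the $\om$-area of its part over $\{s\leq s_+\}$. This part is a disc with trees of spheres attached, so $A$ is the area of a disc in $M$ bounded by $u(s_+,\cdot)$. By Lemma \ref{confine}, $F=H$ along this loop. Put
$$ c=\int_{S^1}H(u(s_+,t))\,dt-A. $$
The integral of $\Om$ over this part of the curve is $-c$, and over the rest it is $c$. By \eqref{energydensity}, the two parts have energies $F_--c$ and $c-F_+$. Both are non-negative, so $c\in[a,b]$.

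Now let $\rho\to\infty$. The loops $w(s_+,\cdot)$ lie in the compact set $\{K\leq m_1\}$, and their lengths tend to zero. Along a subsequence they converge to a point $x\in U$. The loops $u(s_+,\cdot)$ then converge uniformly, with bounded length, to the orbit of $x$. Attaching thin annuli, we obtain discs bounded by this orbit whose areas $A_j$ satisfy
$$ \operatorname{dist}\big(H(x)-A_j,[a,b]\big)\longrightarrow0. $$

Under the hypothesis of Theorem \ref{thmA} there is no fixed point in $U$. So $H(U)$ is an open interval containing $[a,b]$, and for large $j$ there is $y\in U$ with $H(y)=H(x)-A_j$. The annulus swept out under $\vr$ by a path in $U$ from $x$ to $y$ has area $H(y)-H(x)=-A_j$. Attaching it to the $j$-th disc gives a disc of zero area bounded by the orbit of $y$. This contradiction proves Theorem \ref{thmA}. \qed

\section{Proof of Theorem \ref{thmB}}\label{secB}

We keep the standing assumption and the notation of Section \ref{secA}, with $\rho$ fixed, and suppose that $N=M$. There are again three steps. The absence of fixed points is used only in the last one.

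\subsection{Stretching the neck to infinite length}

Let $\Delta=\{\tau\in\C:|\tau|<e^{-2\pi(\rho+1)}\}$. Let $\cS\subset\Delta\times(\CP^1)^3$ be the closure of the set of points $(\tau,z,y_+,y_-)$ with $\tau\neq0$ and
$$ y_+=\tau z,\qquad y_-=\tau/z. $$
The fiber of $\cS$ over $\tau\neq0$ is a sphere with coordinate $z$. The fiber over $0$ is a chain of three spheres, with coordinates $y_-$, $z$ and $y_+$. We call them the negative cap, the middle sphere and the positive cap. The surface $\cS$ is smooth, since $(z,y_-)$ and $(1/z,y_+)$ are coordinates near the two nodes. It is covered by the open sets
$$ \cS_\pm=\{|y_\pm|>e^{-2\pi(\rho+1)}\},\qquad \cS'=\{|y_+|<e^{-2\pi\rho},\ |y_-|<e^{-2\pi\rho}\}. $$
The sets $\cS_\pm$ are disjoint, and $(\tau,y_\pm)$ identifies each with the product of $\Delta$ and a disc. On $\cS_\pm$ define $(r,t)$ by $y_\pm=e^{2\pi(r\pm it)}$, and put $\partial_s=\pm\partial_r$. For $\tau=e^{-2\pi R}$ and $z=e^{2\pi(s+it)}$, this agrees with our earlier notation.

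Let
$$ P=(\cS_-\times M)\cup(\cS'\times W)\cup(\cS_+\times M), $$
where, over $\cS'\cap\cS_\pm$, the point $w\in W$ is identified with $\vr_t(w)\in M$. This is an open subset of an $M$-bundle over $\cS$. On $\cS'\times W$ take the structure $i\oplus J$ and the form $\om$. On $\cS_\pm\times M$ take the product of the complex structure of $\Delta$ with the structure defined by \eqref{floer}, and the form $\om-d(\beta F\,dt)$. The gluing map sends $\partial_t$ to $\partial_t+X_H$, and pulls $\om$ back to $\om+dH\wedge dt$. By (J1), we obtain an almost complex structure $\bJ$ and a closed form $\Om$ on $P$. The projection $P\to\cS$ is holomorphic. On each compact set, $\bJ$ is tamed by the sum of $\Om$ and a large K\"ahler form of $\cS$.

This construction also makes sense if different families $J_{r,t}$, with different confining structures $J_\infty$, are used over $\cS_+$ and $\cS_-$.

Let $\bp(\tau)\in\cS'\times W$ be the point over $\tau$ with $z=1$ and $w=p$, and let $D=\{y_+=\infty\}$. Let $\cN_\tau$ be the space of marked curves in $P$ for these constraints on which $\Om$ has integral zero, and whose projection to $\cS$ is homologous to a fiber. Such a curve lies over the fiber at $\tau$. It covers each component of that fiber once, as one sees from the degrees of $z$ and $y_\pm$.

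\begin{lemma}\label{broken}
The curves in $\cN_0$ lie in a compact subset of $P$, which depends on the families $J_{r,t}$ only through the sets $Z_\infty$. In particular, $\cN_0$ is compact. If the same family is used over $\cS_+$ and $\cS_-$, then $\#\cN_0=\pm1$.
\end{lemma}

\begin{proof}
A curve in $\cN_0$ consists of a solution of \eqref{floer} over each cap, the graph of a $J$-holomorphic sphere in $W$ over the middle sphere, and spheres in the fibers. Define its energy as before, adding the area of the middle component. Then \eqref{energy} still holds.

Choose a circle $\{r=r_\pm\}$ in each cap, with $r_\pm\in[-\rho,0]$, on which \eqref{slice} holds. Let $\Sigma$ be the part of the curve between these circles. The map $w$ is defined on all of $\Sigma$, and the components of $\Sigma$ are discs and spheres. So $w$ sends every circle in a component to a contractible loop. The last paragraph of the proof of Lemma \ref{confine} now shows that $k<m_1$ on $\Sigma$. Each of the two remaining parts of the curve projects to a nodal curve in $M$ with boundary in $Z_0$, which must lie in $Z_\infty$. Thus the curve lies in the compact subset of $P$ on which $K(w)\leq m_1$ over $\{r\leq-\rho\}$ and the middle sphere, and whose fibers over $\{r\geq-\rho\}$ are $Z_0\cup Z_\infty$. This proves the first two assertions.

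Suppose that the two families agree, and let $\tau=e^{-2\pi R}\in\Delta$. The fiber $P_\tau$ of $P\to\Delta$ is an open subset of $S^2\times M$ with the structure of Section \ref{secA}. By Lemma \ref{confine} it contains every curve of $\cM_R$, so $\cN_\tau=\cM_R$. These curves obey the same bounds as those in $\cN_0$. Fix a real $\tau_0>0$ in $\Delta$. By Gromov compactness, $\bigcup_{0\leq\tau\leq\tau_0}\cN_\tau$ is compact. Applying (V2) to the moving constraint $\bp(\tau)$ in the fixed manifold $P$, we get $\#\cN_0=\#\cN_{\tau_0}$.

It remains to compare this count with that of Lemma \ref{count}. The map $P\to\Delta$ is a submersion along $P_{\tau_0}$. So we can identify a neighborhood of the curves in $\cN_{\tau_0}$ with the product of a disc around $\tau_0$ and an open subset of $P_{\tau_0}$, compatibly with this map and with $D$. Pull $\bJ$ back by the maps $\tau\mapsto\tau_0+\lambda(\tau-\tau_0)$, for $0<\lambda\leq1$. As $P\to\Delta$ is holomorphic, these structures extend smoothly to $\lambda=0$, where we get the product structure. The moduli space is the same for all $\lambda$, since its curves lie over $\tau_0$. By (V1), (V2) and Lemma \ref{count}, $\#\cN_{\tau_0}=\pm1$.
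\end{proof}

\subsection{A circle action on the broken curves}

Let $\theta\in S^1$ act on $\cS$ by multiplying $\tau$, $y_+$ and $y_-$ by $e^{2\pi i\theta}$ and fixing $z$. Lift this to $P$ by acting trivially on the factor $W$ over $\cS'$. Over $\cS_\pm$ the lift is
$$ (\tau,r,t,x)\longmapsto\big(e^{2\pi i\theta}\tau,\ r,\ t\pm\theta,\ \vr_{\pm\theta}(x)\big). $$
It preserves $\Om$ and $D$, and it fixes $\bp(0)$. It need not preserve $\bJ$, so we let $\bJ$ depend on a parameter $\zeta$ in the unit sphere $S^{2\nu+1}\subset\C^{\nu+1}$.

\begin{lemma}\label{shells}
For every $\nu$ there is a smooth family of confining structures $J^\zeta_\infty$, $\zeta\in S^{2\nu+1}$, with a common set $Z_\infty$, such that
$$ J_\infty^{e^{2\pi i\theta}\zeta}=(\vr_\theta)_*J^\zeta_\infty. $$
\end{lemma}

\begin{proof}
Choose compact invariant sets $Z_0\subset Z_1\subset\dots\subset Z_{2\nu+1}$ with $\operatorname{dist}(Z_j,M\sm Z_{j+1})\geq\Lambda$. For $0\leq j\leq\nu$, let $B_j$ be the closure of $Z_{2j+1}\sm Z_{2j}$. The sets
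$$ \{\zeta:|\zeta_j|^2\geq1/(\nu+1)\}\times B_j\ \subset\ S^{2\nu+1}\times M $$
are compact, disjoint and invariant under the diagonal action. Near the $j$-th of them put $J^\zeta_\infty=(\vr_{\theta_j})_*J_0$, where $\zeta_j=|\zeta_j|e^{2\pi i\theta_j}$. This prescription is equivariant. Equivariant families of tame structures are the sections of a bundle with contractible fibers over the manifold $(S^{2\nu+1}\times M)/S^1$, so it extends.

Given $\zeta$, choose $j$ with $|\zeta_j|^2\geq1/(\nu+1)$. Then $\vr_{-\theta_j}$ preserves each $Z_i$, and takes $J^\zeta_\infty$ to $J_0$ on $B_j$. By Lemma \ref{mono}, $J^\zeta_\infty$ is confining with $Z_\infty=Z_{2\nu+1}$.
\end{proof}

Take any family as in the lemma. Choose structures $J^\zeta_{r,0}$, smooth in $(\zeta,r)$, that satisfy (J1) and (J2) for $t=0$ and $J_\infty=J^\zeta_\infty$. Put
$$ J^\zeta_{r,t}=(\vr_t)_*J^{e^{-2\pi it}\zeta}_{r,0}. $$
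These satisfy (J1) and (J2) for all $t$, and $J^{e^{2\pi i\theta}\zeta}_{r,t+\theta}=(\vr_\theta)_*J^\zeta_{r,t}$. Let $\bJ^\zeta$ be the structure on $P$ built from $J^\zeta_{r,t}$ over $\cS_+$ and from $J^{\bar\zeta}_{r,t}$ over $\cS_-$. Since $F$ is invariant, the action of $\theta$ takes $\bJ^\zeta$ to $\bJ^{e^{2\pi i\theta}\zeta}$.

Let $\cX_\nu$ be the space of pairs consisting of a point $\zeta\in S^{2\nu+1}$ and a curve in $\cN_0$ for $\bJ^\zeta$. It is compact by Lemma \ref{broken}, and the circle acts on it.

\begin{proposition}\label{borsuk}
Let $B$ be a manifold with a smooth circle action without fixed points. If $\dim B<2\nu$, there is no continuous equivariant map $\cX_\nu\to B$.
\end{proposition}

\begin{proof}
The quotient $\cX_\nu/S^1$ is a compact open subset of the space of marked curves in the fibers of
$$ (S^{2\nu+1}\times P)/S^1\longrightarrow\CP^\nu. $$
For $\zeta=(1,0,\dots,0)$ we have $\bar\zeta=\zeta$, so the count over this point is $\pm1$ by Lemma \ref{broken}. Let $h\in H^2(\CP^\nu;\Q)$ be the Euler class of the Hopf bundle. By (V3), the pullback of $h^\nu$ to $\cX_\nu/S^1$ is not zero.

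An equivariant map to $B$ would factor the projection as
$$ \cX_\nu/S^1\longrightarrow(S^{2\nu+1}\times B)/S^1\longrightarrow\CP^\nu. $$
As $B$ has no fixed points, it carries an invariant $1$-form $\vartheta$ that takes the value $1$ on the generator of the action. The pullback of $\vartheta$ to $S^{2\nu+1}\times B$ is a connection form for the pullback of the Hopf bundle to the middle space. So on that space $h$ is represented, up to sign, by $d\vartheta$. But $(d\vartheta)^\nu=0$ since $\dim B<2\nu$, a contradiction.
\end{proof}

\subsection{Evaluation at the pole}

The part of $D$ over $\tau=0$ is a copy of $M$, on which $\theta$ acts by $\vr_\theta$. Evaluation at the second marked point is therefore a continuous equivariant map $\cX_\nu\to M$. If $\vr$ has no fixed points and $2\nu>\dim M$, this contradicts Proposition \ref{borsuk}. Theorem \ref{thmB} follows. \qed

\section{Proof of Theorem \ref{thmC}}\label{secC}

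We continue with the standing assumption and the constructions of Section \ref{secB}. The fixed point set of $\vr$ has empty interior, and $K$ vanishes on an open set, so we may assume that $p$ is not fixed. Choose $\eta$ so small that every path from $p$ with speed at most $\sup_W|J_0X_H|$ stays in $W$ for time $\eta$.

Since $J_0$ is invariant, we can take $J^\zeta_\infty=J_0$, and choose $J^\zeta_{r,0}=J_{r,0}$ independently of $\zeta$ and $\nu$. Then the circle acts on the compact Hausdorff space $\cN_0$, and $\cX_\nu=S^{2\nu+1}\times\cN_0$ for every $\nu$.

\begin{lemma}
The circle action on $\cN_0$ has a fixed point.
\end{lemma}

\begin{proof}
Suppose not. For each point of $\cN_0$ there is a continuous function $f$ that is non-constant on its orbit. So for some $j\neq0$ the Fourier coefficient
$$ f_j(C)=\int_{S^1}f(\theta\cdot C)\,e^{-2\pi ij\theta}\,d\theta $$
does not vanish at that point. By compactness, finitely many such coefficients define an equivariant map $\cN_0\to\C^l\sm\{0\}$, where the circle acts on $\C^l$ with non-zero weights. For $\nu>l$ this contradicts Proposition \ref{borsuk}.
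\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take a fixed curve. Over each cap it has exactly one component that is a graph, and this graph must be invariant. So it has the form $u(r,t)=\vr_t(\ga_\pm(r))$, and its value $q_\pm$ at the pole is a fixed point of $\vr$. Equation \eqref{floer} becomes
\begin{equation}\label{ode}
\pm\dot\ga_\pm=-J_{r,0}\big(X_H-\beta(r)X_F\big)(\ga_\pm).
\end{equation}
For $r\leq1$ the right hand side vanishes on $W$, and $\ga_\pm(r)\in W$ when $r$ is very negative. Hence $\ga_\pm$ is equal to a constant $x_\pm\in W$ for $r\leq1$.

On these two graphs $\Om=d(H-\beta F)\wedge dt$. The function $H-\beta F$ vanishes near the node and equals $H(q_\pm)$ at the pole. So the integrals of $\Om$ over the graphs are $\pm H(q_\pm)$, and by \eqref{energydensity} their energies are $\pm(H(q_\pm)-F_\pm)\geq0$. Since $\Om$ has integral zero on the whole curve, the areas of all the other components add up to $H(q_-)-H(q_+)$, which is therefore non-negative. Altogether,
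\begin{equation}\label{order}
a\leq F_+\leq H(q_+)\leq H(q_-)\leq F_-\leq b.
\end{equation}
Thus $H(q_\pm)$ are critical values in $H(U)$, and each of the other components has area at most $d$.

The components lying over the middle sphere, including those over its two nodes, project to a connected union of $J$-holomorphic spheres in $W\subset U$ that contains $p$, $x_+$ and $x_-$. By hypothesis these spheres have area zero. They are therefore constant, and $x_+=x_-=p$.

By \eqref{ode} and the choice of $\eta$, the paths $\ga_\pm$ stay in $W$, where $F=H$, as long as $\beta(r)\neq0$. So for all $r$,
$$ \pm\dot\ga_\pm=-(1-\beta)J_0X_H,\qquad \pm\frac{d}{dr}H(\ga_\pm)=(1-\beta)\,\om(X_H,J_0X_H)\geq0. $$
As $X_H(p)\neq0$, the last expression is not identically zero. Hence $H(q_+)>H(p)>H(q_-)$, which contradicts \eqref{order}.
\end{proof}

\section{Proof of Corollary \ref{cor}}

The twisted cotangent bundle is geometrically bounded \cite{CGK}, and the lifted action has no fixed points. The set $H^{-1}(a,b)$ is connected, being a bundle over $Q$ with convex fibers. So Theorem \ref{thmB} gives $c^\vr_{\HZ}(H^{-1}(a,b))\leq b-a$.

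For the lower bound, note that an effective circle action on a connected manifold has a free orbit. This orbit has an invariant neighborhood $O\cong S^1\times\R^l$, where $l=\dim Q-1$. On $O$ the form $\sigma$ is exact, and by averaging it has an invariant primitive. Translation of the fibers by this primitive is an equivariant symplectomorphism from the twisted $T^*O$ to the standard $T^*S^1\times\R^{2l}$. It takes $H$ to the momentum of the first factor, up to a constant. Hence $H^{-1}(a,b)$ contains the product of $\R^{2l}$ and an annulus of area $b-a$, and so it contains symplectic balls of every capacity less than $b-a$. The Hofer--Zehnder capacity is monotone and takes the standard value on balls \cite{HZ}. We conclude that
$$ b-a\leq c_{\HZ}\big(H^{-1}(a,b)\big)\leq c^\vr_{\HZ}\big(H^{-1}(a,b)\big)\leq b-a. \qed $$

\end{document}
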